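\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}

\title[A sharp strong maximum principle]{A sharp strong maximum principle for viscosity solutions of the one-phase Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the free boundaries of an ordered viscosity subsolution and supersolution of the one-phase Bernoulli problem are either disjoint or meet in a set of positive $(d-1)$-dimensional measure. If the order is strict in the positive phase, they can only meet where the zero phase has lower density zero. No minimality, stationarity, non-degeneracy or free boundary regularity is assumed, and examples show that both statements are optimal.
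\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our aim is to extend the strong maximum principle for the one-phase Bernoulli problem from energy minimizers to arbitrary viscosity sub- and supersolutions. Let $U\subset\R^d$ be open, $d\ge2$, and write $\Omega_u:=\{u>0\}$. The problem is
\[
u\ge0,\qquad \Delta u=0\ \text{ in }\Omega_u,\qquad |Du|=1\ \text{ on }\del\Omega_u\cap U,
\]
and its energy is the Alt--Caffarelli functional $J_U(u)=\int_U(|Du|^2+1_{\{u>0\}})$ of \cite{AC}.

A non-negative $u\in C(U)$ is a (viscosity) \emph{subsolution} if it is subharmonic in $\Omega_u$, and $|D\varphi(x)|\ge1$ whenever $x\in\del\Omega_u\cap U$ and $\varphi$ is smooth with $\varphi(x)=0$, $D\varphi(x)\neq0$ and $u\le\varphi^+$ near $x$. A non-negative $v\in C(U)$ is a \emph{supersolution} if it is superharmonic in $\Omega_v$, and $|D\varphi(x)|\le1$ whenever $x\in\del\Omega_v\cap U$ and $\varphi$ is smooth with $\varphi(x)=0$ and $\varphi\le v$ near $x$. The usual definitions \cite{DS,AFS} imply these (replace $\varphi$ by $(1\pm\eps)\varphi\mp M\varphi^2$). Minimizers of $J_U$ have both properties \cite[Proposition 7.1]{V}. For $u\le v$ we define the \emph{contact set} and the \emph{zero phase} by
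\[
K:=\del\Omega_u\cap\del\Omega_v\cap U=\overline{\Omega}_u\cap\{v=0\},\qquad Z_u:=U\setminus\overline{\Omega}_u .
\]

Hopf's lemma excludes contact at smooth free boundary points, unless $u$ and $v$ agree on a component of $\Omega_v$. Singular points were treated by De Silva, Jerison and Shahgholian \cite{DJS} for minimizers with isolated singularities. Edelen, Spolaor and Velichkov \cite[Theorem 1.1]{ESV} then proved that $K=\emptyset$ for any two ordered \emph{minimizers} whose free boundaries have disjoint regular parts. To our knowledge this is the most general result available. Its proof relies on the compactness, monotonicity formula and partial regularity of minimizers, none of which is available for general subsolutions and supersolutions. For minimal hypersurfaces, the step from minimizers \cite{Si} to stationary objects was taken by Ilmanen \cite{Il} and Wickramasekera \cite{Wi}. Here we remove all variational hypotheses.

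\begin{theorem}\label{thm:main}
Let $u$ be a subsolution and $v$ a supersolution in $U$, with $u\le v$. If $\haus^{d-1}(\del\Omega_u\cap\del\Omega_v\cap U)=0$, then $\del\Omega_u\cap\del\Omega_v\cap U=\emptyset$.
\end{theorem}

This contains \cite[Theorem 1.1]{ESV}, because the singular set of a minimizer is $\haus^{d-1}$-null. It follows from the first part of the next theorem, which says that contact can only come from two-sided pieces of the free boundary. The second part is a pointwise Hopf lemma: it needs no information at nearby contact points.

\begin{theorem}\label{thm:contact}
Let $u$ be a subsolution and $v$ a supersolution in $U$, with $u\le v$ in $U$ and $u<v$ in $\Omega_u$. Let $x_0\in K$. Then:
\begin{enumerate}[\rm(i)]
\item for every $r>0$, the points of $K\cap B_r(x_0)$ at which $Z_u$ has density zero form a set of positive $\haus^{d-1}$-measure;
\item $\displaystyle\liminf_{r\to0}|Z_u\cap B_r(x_0)|/|B_r|=0$.
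\end{enumerate}
\end{theorem}

We call $u\in W^{1,2}_{loc}(U)$ a \emph{downward minimizer} if $J_{U'}(u)\le J_{U'}(\tilde u)$ whenever $U'\subset\subset U$, $0\le\tilde u\le u$ and $u-\tilde u\in W^{1,2}_0(U')$. Perron's smallest supersolutions have this property near their free boundary, and they may have two-sided points \cite{AFS}.

\begin{cor}\label{cor:dich}
Let $u\le v$ be a subsolution and a supersolution in $U$, with $\Omega_v$ connected. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $Z_u$ has positive upper density at $\haus^{d-1}$-a.e.\ point of $K$;
\item $u$ is a downward minimizer near each point of $K$;
\item at least one of $u,v$ is a minimizer.
\end{enumerate}
Then either $u\equiv v$, or $K=\emptyset$ and $u<v$ on $\Omega_v\supset\overline\Omega_u\cap U$.
\end{cor}

\begin{cor}\label{cor:stat}
Let $u\le v$ be variational (that is, stationary) solutions in the sense of Kriventsov and Weiss \cite{KW}, with $u<v$ in $\Omega_u$. Then $\{v=0\}$ has density zero at every point of $K$.
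\end{cor}

The proof is quantitative (see Theorem \ref{thm:dg}), and for minimizers it gives a Harnack inequality that holds across the singular set. Such inequalities were known for flat minimizers \cite[Proposition 5.1]{DJS} and for the linearized equation \cite{ESV,FY2}; see \cite{FY1,FY2} for separation estimates along monotone families of minimizers.

\begin{theorem}\label{thm:harnack}
For every $\delta>0$ there are $R,C$, depending only on $d$ and $\delta$, with the following property. Let $u$ minimize $J_{B_R}$, and let $v\ge u$ be a supersolution in $B_R$, harmonic in $\Omega_v$, with $v(0)=0$. Then
\[
\sup_{B_1\cap\{u\ge\delta\}}(v-u)\le C\inf_{B_{1/2}\cap\Omega_u}(v-u).
\]
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
(1) The functions $u=a|x_d|$ and $v=b|x_d|$, with $0<a<b\le1$, are viscosity solutions and are also stationary, and $K$ is a hyperplane. So the maximum principle is false with no hypothesis on $K$. Moreover, in Theorem \ref{thm:main} one cannot replace ``$\haus^{d-1}$-null'' by ``of locally finite $\haus^{d-1}$-measure''.

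(2) The supersolution property cannot be replaced by stationarity. The function $v=2|x_d|$ is stationary. Let $u$ be the classical solution which is radial about $e_d$ and positive in $B_1(e_d)$. Near the origin $u\le\frac32x_d^+$, and $K=\{0\}$.

(3) In Theorem \ref{thm:contact}(ii) one cannot replace $\liminf$ by $\lim$; see Appendix \ref{ss:ex}.
\end{remark}

We make no claim about the uniqueness of the foliation constructed in \cite[Theorem 1.4]{ESV}, which is a separate question raised there.

\subsection*{Outline of the proof and organization of the paper}
From \cite{Si,ESV} we take the idea that the gap between two solutions is a supersolution of a Neumann problem, to which De Giorgi--Nash--Moser theory applies. There the gap is a Jacobi field on a tangent cone. We work instead with $w=v-u$ itself. On $\del\Omega_u\setminus K$, with $\nu$ the inner normal, we have formally
\[
D_\nu w\le|Dv|-1\le\Lambda v=\Lambda w .
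\]
The first inequality is the subsolution property, which we put in distributional form in Section \ref{ss:per}. The second is a gradient bound for supersolutions, proved in Section \ref{ss:grad}. Thus $w$ is a supersolution of a Robin problem on the rough domain $\Omega_u$. In Section \ref{ss:dg} we derive a Sobolev inequality on this domain from the divergence theorem and run De Giorgi's iteration. Only the first De Giorgi lemma is needed, so no Poincar\'e inequality or connectedness enters. Section \ref{ss:main} contains the proofs of all the results above except Theorem \ref{thm:contact}(ii). That part is proved in Section \ref{ss:point} by a different argument, based on the ratio $v/u$.

\section{Preliminary results}\label{ss:pre}

We write $u_{x,r}(y)=r^{-1}u(x+ry)$, and $\omega_k$ for the volume of the unit ball of $\R^k$. Constants $C$ are dimensional unless stated otherwise. For sets of finite perimeter we refer to \cite{AFP}.

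A continuous $g\ge0$ which is subharmonic in $\{g>0\}$ is subharmonic. In that case $g\in W^{1,2}_{loc}$, the distribution $\Delta g$ is a non-negative Radon measure, and $\int Dg\cdot Df=-\int f\,d\Delta g$ for all $f\in C_c\cap W^{1,2}$. Also $\Delta g(B_r)\le C(s-r)^{-2}\int_{B_s}g$ for $r<s$.

\begin{lemma}\label{lem:jensen}
Let $g$ be continuous and subharmonic in $B_r(x)$, with $g(x)=0$. If $\Delta g(B_s(x))\le a\,\omega_{d-1}s^{d-1}$ for all $s<r$, then $\int_{B_r(x)}g\le a\int_{B_r}z_d^+\,dz$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Apply Jensen's formula $\fint_{\del B_t(x)}g=\int_0^t\Delta g(B_s(x))\,(d\omega_ds^{d-1})^{-1}ds$ to $g$ and to $z_d^+$. The Laplacian of the latter gives mass $\omega_{d-1}s^{d-1}$ to $B_s$.
\end{proof}

\begin{lemma}\label{lem:iter}
If $a_j\ge0$, $a_{j+1}^{(d-1)/d}\le M8^ja_j$ for $j\geq 0$, and $M^da_0\le8^{-d(d-1)}$, then $a_j\to0$.
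\end{lemma}

\begin{proof}
By induction, $M^da_j\le8^{-d(d-1)}8^{-dj}$.
\end{proof}

The next lemma is used only in Section \ref{ss:point}. It is a known consequence of the proof of the Alt--Caffarelli--Friedman formula (compare \cite{ACS}).

\begin{lemma}\label{lem:acf}
Let $g_1,g_2\ge0$ be bounded, continuous and subharmonic in $B_R$, with $g_1g_2=0$. Suppose that both vanish on a set $Z$ with $|Z\cap B_r|\ge\vartheta|B_r|$ for all $r\le R$, where $\vartheta>0$. Then there are $C,\beta>0$, depending on $d$ and $\vartheta$, such that
\[
\sup_{B_\rho}g_1\,\sup_{B_\rho}g_2\le C(\rho/R)^{2+\beta}\sup_{B_R}g_1\,\sup_{B_R}g_2\qquad\text{for all }\rho\le R .
\]
\end{lemma}

\begin{proof}
We may assume $R=1$ and $\rho\le1/4$. Let $I_i(r)=\int_{B_r}|Dg_i|^2|x|^{2-d}$. By \cite[proof of Lemma 5.1]{ACF} or \cite[Chapter 12]{CS}, we have $I_i(1/2)\le C\sup_{B_1}g_i^2$ and $rI_i'\ge2\alpha_iI_i$ for a.e.\ $r$. Here $\alpha_i=\alpha_i(r)\ge0$ is such that $\alpha_i(\alpha_i+d-2)$ is the first Dirichlet eigenvalue of $\{\xi\in\del B_1:g_i(r\xi)>0\}$. If this set occupies the fraction $s_i(r)$ of the sphere, then $\alpha_i\ge2(1-s_i)$ by Friedland and Hayman \cite{FH}.

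Let $s(r)$ be the fraction of $\del B_r$ occupied by $Z$. Since $s_1+s_2\le1-s$, we get
\[
r(I_1I_2)'\ge(4+4s)I_1I_2 .
\]
If $\kappa^d=\vartheta/2$, then $\int_{\kappa r}^rs(t)\,dt/t\ge\vartheta/(2d)$ for all $r\le1$. Hence $I_1I_2(2\rho)\le C\rho^{4+2\beta}I_1I_2(1/2)$ for some $\beta>0$. Finally, the mean value inequality and the Poincar\'e inequality for functions vanishing on $Z$ give $\sup_{B_\rho}g_i^2\le C\fint_{B_{2\rho}}g_i^2\le CI_i(2\rho)$.
\end{proof}

\section{Gradient bounds for supersolutions}\label{ss:grad}

The Lipschitz bound and Step 2 below are classical in essence; see \cite[Lemma 11.19]{CS}, \cite[Section 6]{AC} and \cite[Proposition A.5]{KaW}. What we need is that the error in \eqref{eq:grad} is linear in $v$.

\begin{proposition}\label{prop:grad}
Let $v$ be a supersolution in $B_4$, harmonic in $\Omega_v$, with $v(0)=0$. Set $L=d\,2^{d-1}$ and $\Lambda=(d+1)L^3$. Then $v$ is $L$-Lipschitz in $B_2$, and
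\begin{equation}\label{eq:grad}
|Dv|\le1+\Lambda v\qquad\text{in }\Omega_v\cap B_1 .
\end{equation}
The measure $\Delta v$ is concentrated on $\del\Omega_v$ and vanishes on $\haus^{d-1}$-null subsets of $B_2$.
\end{proposition}

\begin{proof}
\emph{Step 1. Lipschitz bound.} Let $x\in\Omega_v\cap B_2$ and $r=\dist(x,\{v=0\})<2$. Then $h=v_{x,r}$ is positive and harmonic in $B_1$, continuous in $\overline B_1$, and vanishes at some $e\in\del B_1$. We claim that
\begin{equation}\label{eq:poisson}
2\fint_{\del B_1}\frac{h(\xi)}{|\xi-e|^d}\le1 .
\end{equation}
Let $g\in C(\del B_1)$ vanish near $e$ and satisfy $0\le g\le h$. The function
\[
\varphi(z)=\fint_{\del B_1}\frac{1-|z|^2}{|z-\xi|^d}\,g(\xi)
\]
is smooth near $e$ and vanishes there on $\del B_1$. It is at most $h$ in $B_1$, and non-positive outside $B_1$. Hence $1\ge|D\varphi(e)|=2\fint g(\xi)|\xi-e|^{-d}$, and \eqref{eq:poisson} follows on letting $g\uparrow h$.

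By \eqref{eq:poisson} we have $h(0)\le2^{d-1}$, so $|Dv(x)|=|Dh(0)|\le d\,h(0)\le L$. Thus $v$ is $L$-Lipschitz in $B_2$. It follows that $\Delta v(B_s(y))\le Cs^{d-1}$ whenever $B_{2s}(y)\subset B_2$, which gives the last assertion.

\smallskip
\emph{Step 2. For $y\in\del\Omega_v\cap B_2$ we have $\ell:=\limsup_{\Omega_v\ni x\to y}|Dv(x)|\le1$.}
Take $x_j\to y$ with $|Dv(x_j)|\to\ell$. Define $h_j$ as in Step 1, rotated so that $h_j(e)=0$ for a fixed $e$. A subsequence converges uniformly in $\overline B_1$ to a harmonic $h\ge0$ with $h(e)=0$ and $|Dh|\le\ell=|Dh(0)|$. By the strong maximum principle $h$ is affine, so $h(z)=\ell(1-z\cdot e)$. On $\del B_1$ this equals $\ell|z-e|^2/2$. By Fatou's lemma $h$ satisfies \eqref{eq:poisson}, and therefore $1\ge\ell\fint_{\del B_1}|\xi-e|^{2-d}=\ell$.

\smallskip
\emph{Step 3. Bernstein's argument.} Fix $x_0\in\Omega_v\cap B_1$. In $\Omega_v\cap B_1(x_0)$, where $0\le v\le2L$, consider
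\[
\Phi=|Dv|^2-1-L^2|x-x_0|^2-(d+1)L^2\,v\,(2L-v).
\]
By Steps 1 and 2, $\limsup\Phi\le0$ at every boundary point of this set. Where $\Phi>0$ we have $|Dv|>1$, and so
\[
\Delta\Phi=2|D^2v|^2-2dL^2+2(d+1)L^2|Dv|^2>0 .
\]
Hence $\Phi$ has no positive maximum, and $\Phi\le0$. At $x_0$ this gives $|Dv|^2\le1+2\Lambda v$, which implies \eqref{eq:grad}.
\end{proof}

The harmonicity of $v$ is no restriction for our purposes.

\begin{lemma}\label{lem:repl}
Let $u\le v$ be a subsolution and a supersolution in $U$, with $u<v$ in $\Omega_u$, and let $B\subset\subset U$ be a ball. Then there is a supersolution $\tilde v\ge u$ in $B$, harmonic in $\Omega_{\tilde v}$, such that $u<\tilde v$ in $\Omega_u\cap B$ and the contact set of $u$ and $\tilde v$ is $K\cap B$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be the Perron solution of the Dirichlet problem in $\Omega_v\cap B$ with boundary data $v$, extended by zero. Since $u$ is subharmonic and $v$ is superharmonic in $\Omega_v$, we have $u\le\tilde v\le v$. In particular $\tilde v$ is continuous in $B$. A point of $\del\Omega_{\tilde v}\cap B$ cannot lie in $\Omega_v$, where $\tilde v$ is harmonic and non-negative, so it lies in $\del\Omega_v$. Hence $\tilde v$ inherits the free boundary condition from $v$, and the contact set is unchanged.

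Suppose $u=\tilde v$ at a point of $\Omega_u\cap B$. Then $u=\tilde v$ on a component $G$ of $\Omega_u\cap B$. By the maximum principle $u$ is positive at some $y\in\del G$, and necessarily $y\in\del B$. This point is regular for the Dirichlet problem, so $u(y)=v(y)$, a contradiction.
\end{proof}

\section{Perimeter bounds for subsolutions}\label{ss:per}

We show that every viscosity subsolution is a distributional one. For stationary solutions a perimeter bound is given in \cite[Lemma 3.3]{KW}. The asymptotic expansion in Step 1 and the sup-convolution in Step 2 are tools of Caffarelli; see \cite{CS}.

\begin{proposition}\label{prop:per}
If $u$ is a subsolution in $U$, then $E=\overline\Omega_u\cap U$ has locally finite perimeter in $U$, and $|D1_E|\le\Delta u$ as measures.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $y\in\del\Omega_u\cap U$ lie on the boundary of a ball in which $u=0$. We claim that, for some $\alpha\in[1,\infty)$,
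\begin{equation}\label{eq:slope}
\int_{B_r(y)}u=(\alpha+o(1))\int_{B_r}z_d^+\qquad\text{as }r\to0 .
\end{equation}
Assume that $y=0$ and that $e_d$ is the outer normal of the ball at $0$. Let $T$ be a M\"obius map with $T(0)=0$ and $DT(0)=\mathrm{Id}$ which sends $\{x_d<0\}$ onto the ball, and let $\psi=|\det DT|^{(d-2)/(2d)}$. The Kelvin transform $u^*=\psi\cdot(u\circ T)$ is subharmonic near $0$ and vanishes on $\{x_d\le0\}$. Set
\[
\alpha=\limsup_{x\to0,\ x_d>0}\frac{u^*(x)}{x_d}.
\]
If $\alpha<a<1$, then $\varphi=(ax_d/\psi)\circ T^{-1}$ violates the subsolution property. So $\alpha\ge1$.

For small $r$, let $h$ be the harmonic function in $B_r$ that is odd in $x_d$ and equals $u^*$ on the upper hemisphere. Then $u^*\le h$ in the upper half-ball, and so
\[
\alpha\le D_dh(0)=\frac{2d}{r^2}\fint_{\del B_r}u^*x_d^+<\infty .
\]
Since $\fint_{\del B_r}(x_d^+)^2=r^2/(2d)$, this says that $\fint_{\del B_r}(u^*-\alpha x_d^+)\,x_d^+\ge0$. On the other hand $0\le u^*\le(\alpha+o(1))x_d^+$. Together these give $\fint_{\del B_r}|u^*-\alpha x_d^+|^2=o(r^2)$, and \eqref{eq:slope} follows.

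\smallskip
\emph{Step 2.} In $U_\eps=\{x\in U:\dist(x,\del U)>\eps\}$ define $u_\eps(x)=\max_{\overline B_\eps(x)}u$. This function is continuous and subharmonic, and its positivity set is $E_\eps=\{x\in U_\eps:\dist(x,\Omega_u)<\eps\}$.

Let $x\in\del E_\eps\cap U_\eps$. Then $u=0$ on $\overline B_\eps(x)$, and there is a point $y\in\del B_\eps(x)\cap\del\Omega_u$. We have $u_\eps(x)=0$ and $u_\eps(x+z)\ge u(y+z)$. By \eqref{eq:slope} and Lemma \ref{lem:jensen},
\[
\limsup_{s\to0}\frac{\Delta u_\eps(B_s(x))}{\omega_{d-1}s^{d-1}}\ge1 .
\]
As this holds at every point of $\del E_\eps\cap U_\eps$, \cite[Theorem 2.56 and Proposition 3.62]{AFP} give
\[
|D1_{E_\eps}|\le\haus^{d-1}\llcorner\del E_\eps\le\Delta u_\eps\qquad\text{in }U_\eps .
\]
As $\eps\to0$ we have $1_{E_\eps}\to1_E$ pointwise and $u_\eps\to u$ locally uniformly, so $\Delta u_\eps\rightharpoonup\Delta u$. The lower semicontinuity of perimeter finishes the proof.
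\end{proof}

\section{Sobolev inequality and De Giorgi theory}\label{ss:dg}

\begin{assumption}\label{ass}
The functions $u\le v$ are a subsolution and a supersolution in $B_4$, $v$ is harmonic in $\Omega_v$, and $v(0)=0$. One of the following holds:
\begin{enumerate}[\rm(A)]
\item $Z_u$ has positive upper density at $\haus^{d-1}$-a.e.\ point of $K$, and $E:=\overline\Omega_u$;
\item $u$ is a downward minimizer in $B_4$, and $E:=\Omega_u$.
\end{enumerate}
\end{assumption}

These assumptions are in force throughout this section, and $w:=v-u$. Conditions (A) and (B) are used only to approximate $E$ ``from the inside''.

\begin{lemma}\label{lem:approx}
There are continuous functions $\chi_j\in W^{1,2}(B_1)$ with values in $[0,1]$, and a Radon measure $\sigma$ on $B_1$, such that:
\begin{enumerate}[\rm(1)]
\item $\chi_j\to1_E$ a.e.;
\item $\chi_j\to0$ at $\haus^{d-1}$-a.e.\ point of $\{v=0\}\cap B_1$;
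\item $|D\chi_j|\,dx\rightharpoonup\sigma$, with $\sigma\le\Delta u$ and $\sigma(\Omega_u\cap B_1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (A). By Proposition \ref{prop:per}, $\sigma:=|D1_E|\le\Delta u$, and $\sigma$ vanishes on the open subset $\Omega_u$ of $E$. Let $\rho_j$ be the mollification of $1_E$ at scale $1/j$ by a radially decreasing kernel, and set
\[
\chi_j=(2\rho_j-1)^+,\qquad\chi_j'=\min\{2\rho_j,1\}.
\]
Both sequences converge to $1_E$ a.e., and $|D\chi_j|+|D\chi_j'|=2|D\rho_j|\rightharpoonup2\sigma$. By lower semicontinuity, each weak limit of $|D\chi_j|$ or of $|D\chi_j'|$ is at least $\sigma$. Hence $|D\chi_j|\rightharpoonup\sigma$.

By Federer's theorem \cite[Theorem 3.61]{AFP}, $E$ has density $0$, $1/2$ or $1$ at $\haus^{d-1}$-a.e.\ point. Since $E\cap\{v=0\}=K$ and $E$ is closed, (A) shows that the density is $0$ or $1/2$ at $\haus^{d-1}$-a.e.\ point of $\{v=0\}$. At such points $\chi_j\to0$.

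\smallskip
\emph{Case} (B). Let $0\le\phi\in C_c^\infty(B_2)$ and $t>0$. Comparing $u$ with $(u-t\phi)^+$ gives
\[
\int_{\{0<u\le t\phi\}}(|Du|^2+1)\le\int_{\{u>t\phi\}}\big(-2t\,Du\cdot D\phi+t^2|D\phi|^2\big).
\]
Since $2|Du|\le|Du|^2+1$, we obtain
\begin{equation}\label{eq:down}
\limsup_{t\to0}\frac1t\int_{\{0<u\le t\phi\}}|Du|\le\int\phi\,d\Delta u .
\end{equation}
Let $\chi_j=\min\{u/t_j,1\}$ with $t_j\to0$. Then (1) and (2) are clear. By \eqref{eq:down}, a subsequence of $|D\chi_j|\,dx$ converges weakly in $B_1$ to some $\sigma$, which vanishes on $\Omega_u$. Moreover, $\sigma(F)\le\int\phi\,d\Delta u$ whenever $F\subset B_1$ is compact and $\phi\ge1$ near $F$. So $\sigma\le\Delta u$.
\end{proof}

We can now prove the Robin inequality for $w$, together with a trace and a Sobolev inequality on $E$.

\begin{proposition}\label{prop:robin}
For every non-negative $f\in C_c(B_1)\cap W^{1,2}(B_1)$,
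\begin{align}
\int_EDw\cdot Df&\ge-\Lambda\int fw\,d\sigma,\label{eq:robin}\\
\int f\,d\sigma&\le\int_EDw\cdot Df+L\int_E|Df|,\label{eq:trace}\\
\|f\|_{L^{d/(d-1)}(E)}&\le C\int_E|Df|+C\int f\,d\sigma .\label{eq:sob}
\end{align}
\end{proposition}

\begin{proof}
Since $Du=0$ a.e.\ outside $\Omega_u$, and $\sigma\le\Delta u$,
\begin{equation}\label{eq:u}
-\int_EDu\cdot Df=\int f\,d\Delta u\ge\int f\,d\sigma .
\end{equation}
This gives \eqref{eq:trace}, because $-Du=Dw-Dv$ and $|Dv|\le L$. Next, by \eqref{eq:grad},
\begin{align*}
\int\chi_jDv\cdot Df&=-\int f\chi_j\,d\Delta v-\int f\,Dv\cdot D\chi_j\\
&\ge-\int f\chi_j\,d\Delta v-\int f(1+\Lambda v)|D\chi_j| .
\end{align*}
By Proposition \ref{prop:grad} and Lemma \ref{lem:approx}(2), $\chi_j\to0$ a.e.\ with respect to $\Delta v$. In the limit we therefore get
\[
\int_EDv\cdot Df\ge-\int f(1+\Lambda v)\,d\sigma .
\]
Adding \eqref{eq:u}, and using that $v=w$ holds $\sigma$-a.e., we obtain \eqref{eq:robin}. For \eqref{eq:sob}, apply the Sobolev inequality in $\R^d$ to $f\chi_j$ and let $j\to\infty$.
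\end{proof}

\begin{theorem}\label{thm:dg}
There is $\eps_0=\eps_0(d)>0$ such that, under Assumptions \ref{ass}, for every $k\in(0,1]$,
\[
|E\cap B_1\cap\{w<k\}|\le\eps_0\qquad\Longrightarrow\qquad w\ge k/2\ \text{ on }\overline\Omega_u\cap B_{1/2}.
\]
\end{theorem}

\begin{proof}
Let $r_j=(1+2^{-j})/2$ and $A_j=E\cap B_{r_j}\cap\{w<r_jk\}$. Fix $j\ge0$. Choose $\zeta\in C_c^1(B_{r_j})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_{j+1}}$ and $|D\zeta|\le N:=2^{j+3}$. Set
\[
g=(r_j-w/k)^+,\qquad f=g\zeta^2,\qquad I=\int_EDw\cdot Df,\qquad X^2=\int_E\zeta^2|Dg|^2 .
\]
Since $0\le g\le1$, we have
\[
\int_E|Df|\le X|A_j|^{1/2}+2N|A_j|,\qquad I=-kX^2-2k\int_Eg\zeta\,Dg\cdot D\zeta .
\]
Where $f>0$ we have $w\le k$. So \eqref{eq:robin} and \eqref{eq:trace} give $I\ge-\Lambda k\big(I+L\int_E|Df|\big)$, and hence $I\ge-\Lambda Lk\int_E|Df|$. Dividing by $k$, we find
\[
X^2\le2NX|A_j|^{1/2}+\Lambda L\big(X|A_j|^{1/2}+2N|A_j|\big).
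\]
Thus $X\le CN|A_j|^{1/2}$, and consequently $|I|+\int_E|Df|\le CN^2|A_j|$.

On $A_{j+1}$ we have $f\ge2^{-j-2}$. By \eqref{eq:sob} and \eqref{eq:trace},
\[
2^{-j-2}|A_{j+1}|^{(d-1)/d}\le\|f\|_{L^{d/(d-1)}(E)}\le C4^j|A_j| .
\]
If $\eps_0$ is small, Lemma \ref{lem:iter} gives $|A_j|\to0$. So $w\ge k/2$ a.e.\ in the open set $\Omega_u\cap B_{1/2}$, and we conclude by continuity.
\end{proof}

\begin{cor}\label{cor:dg}
Under Assumptions \ref{ass}, if $u<v$ in $\Omega_u$, then $0\notin K$.
\end{cor}

\begin{proof}
The set $E\cap B_1\cap\{w=0\}$ is contained in $\{v=0\}$, so it is Lebesgue null by Lemma \ref{lem:approx}(1) and (2). Hence Theorem \ref{thm:dg} applies for small $k$. Since $w(0)=0$, we get $0\notin\overline\Omega_u$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:contact}(i) and \ref{thm:harnack}}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:contact}{\rm(i)}]
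Suppose the conclusion fails. After translating and rescaling, $x_0=0$, $B_4\subset\subset U$, and $Z_u$ has positive upper density at $\haus^{d-1}$-a.e.\ point of $K\cap B_4$. By Lemma \ref{lem:repl} we may assume that $v$ is harmonic in $\Omega_v\cap B_4$. Then Assumptions \ref{ass}(A) hold, and Corollary \ref{cor:dg} contradicts $0\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $x_0\in K$, and let $B\subset U$ be a ball centered at $x_0$. By Theorem \ref{thm:contact}(i), $u=v$ at some point of $\Omega_u\cap B$. Since $v-u\ge0$ is superharmonic in $\Omega_v$, we get $u=v$ on a component $G$ of $\Omega_v\cap B$. In particular $\del G\cap B\subset K$.

The function $v1_G$ is a supersolution in $B$, and it is harmonic in its positivity set $G$. By Proposition \ref{prop:grad}, its Laplacian is concentrated on $\del G\cap B$ and vanishes on $\haus^{d-1}$-null sets. So $v1_G$ is harmonic in $B$. But it is non-negative, not identically zero, and vanishes at $x_0$. This is a contradiction.
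\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
If $u=v$ at a point of $\Omega_v$, then $u\equiv v$ by the interior maximum principle. Otherwise $u<v$ in $\Omega_v$, and we must show that $K=\emptyset$. In case (a) this is Theorem \ref{thm:contact}(i). In case (b) the same proof applies, with Assumptions \ref{ass}(B). In case (c), if $u$ is a minimizer then (b) holds. If $v$ is a minimizer, then $Z_v\subset Z_u$ has positive lower density at each point of $\del\Omega_v\cap U$ by \cite[Section 3]{AC}, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stat}]
We use the following facts from \cite[Theorem 1.2, Proposition 3.5, Lemma 8.3]{KW} about a variational solution $v\not\equiv0$ in a ball. Its free boundary is Lebesgue null. The set $\Sigma(v)$ of free boundary points at which $\{v=0\}$ has density zero is relatively closed. Outside $\Sigma(v)$, the function $v$ is a viscosity solution.

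Suppose $x_0\in K\setminus\Sigma(v)$. As $\{v=0\}\subset\{u=0\}$, also $x_0\notin\Sigma(u)$. So in a small ball around $x_0$ both functions are viscosity solutions, and $Z_u\supset Z_v$ has positive upper density at every contact point. This contradicts Theorem \ref{thm:contact}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Suppose the statement fails for $R=C=j$, for every large $j$. We obtain $u_j,v_j$, $w_j=v_j-u_j$ and $p_j\in B_1$ with
\[
u_j(p_j)\ge\delta,\qquad w_j(p_j)>j\inf_{B_{1/2}\cap\Omega_{u_j}}w_j .
\]
By Proposition \ref{prop:grad}, rescaled, $u_j\le v_j\le L|x|$ in $B_{j/2}$. By the compactness of minimizers \cite[Lemma 2.1]{ESV}, along a subsequence $u_j$ converges locally uniformly to a global minimizer $u$, the functions $1_{\Omega_{u_j}}$ converge to $1_{\Omega_u}$ in $L^1_{loc}$, and $p_j\to p\in\Omega_u$.

The positivity set of a global minimizer is connected \cite[Theorem 2.3]{ESV}. So there is a connected open set $F\subset\subset\Omega_u$ with $p\in F$ and $|(\Omega_u\cap B_1)\setminus F|<\eps_0/2$. For large $j$, the interior Harnack inequality gives $w_j\ge k_j:=c\,w_j(p_j)$ on $F$, with $c\in(0,1/L)$ independent of $j$. Theorem \ref{thm:dg}, in case (B), then gives $w_j\ge k_j/2$ on $\Omega_{u_j}\cap B_{1/2}$. This is a contradiction for $j>2/c$.
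\end{proof}

\section{Proof of Theorem \ref{thm:contact}(ii)}\label{ss:point}

We find the largest $\lambda_*$ such that $v\ge\lambda_*u-o(|x-x_0|)$, show that $\lambda_*>1$, and contradict the free boundary conditions in a blow-up. The iteration in Step 2 is in the spirit of De Silva and Savin's proof of the boundary Harnack principle \cite{DSS}.

Suppose (ii) fails, and write $Z=Z_u$ and $E=\overline\Omega_u$. After rescaling and applying Lemma \ref{lem:repl}, we may assume that $x_0=0$, $U=B_4$, $v$ is harmonic in $\Omega_v$, and
\begin{equation}\label{eq:thick}
|Z\cap B_r|\ge\vartheta|B_r|\qquad\text{for all }r\le1,
\end{equation}
for some $\vartheta>0$. By Proposition \ref{prop:grad}, $u\le v\le L|x|$ in $B_2$. In this section constants may also depend on $\vartheta$.

\medskip
\noindent\emph{Step 1. There is $c_0>0$ such that $\sup_{B_r}u\ge c_0r$ for all $r\le1$.}
By scaling it is enough to treat $r=1$. Let $M=\sup_{B_1}u$, $r_j=(1+2^{-j})/2$ and $a_j=|E\cap B_{r_j}|$. By \eqref{eq:thick}, the relative isoperimetric inequality in balls, and Proposition \ref{prop:per},
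\[
a_{j+1}^{(d-1)/d}\le C|D1_E|(B_{r_{j+1}})\le C\Delta u(B_{r_{j+1}})\le C4^j\int_{B_{r_j}}u\le CM4^ja_j .
\]
If $M$ were small, Lemma \ref{lem:iter} would give $|E\cap B_{1/2}|=0$. This is impossible, since $0\in\del\Omega_u$.

\medskip
\noindent\emph{Step 2. The critical ratio.}
For $\lambda\in\R$, the function $g_\lambda=(\lambda u-v)^+$ is continuous, subharmonic, non-decreasing in $\lambda$, and vanishes on $Z$. Set $m(\lambda,r)=r^{-1}\sup_{B_r}g_\lambda$. We claim that there are $\theta,\eps\in(0,1)$ such that, for all $\lambda\in\R$, $\eta>0$ and $r\le1$,
\begin{equation}\label{eq:decay}
m(\lambda,r)\le\eps\eta\qquad\Longrightarrow\qquad m(\lambda-\eta,\theta r)\le\tfrac12m(\lambda,r).
\end{equation}
Let $\eps=c_0\theta/2$. At points of $B_r$ where $g_{\lambda-\eta}>0$ we have $\eta u<\lambda u-v\le\eps\eta r$. So Lemma \ref{lem:acf} applies in $B_r$ to $g_{\lambda-\eta}$ and $(u-\eps r)^+$. With Step 1, it gives
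\[
\theta r\,m(\lambda-\eta,\theta r)\cdot\tfrac12c_0\theta r\le C\theta^{2+\beta}\,r\,m(\lambda,r)\cdot Lr ,
\]
and \eqref{eq:decay} follows for small $\theta$.

Applying \eqref{eq:decay} successively with $\eta,\eta/2,\eta/4,\dots$, we see that $m(\lambda,r)\le\eps\eta$ implies $m(\lambda-2\eta,\theta^jr)\le2^{-j}\eps\eta$ for all $j$. Define
\[
\lambda_*=\sup\Big\{\lambda:\lim_{\rho\to0}m(\lambda,\rho)=0\Big\}.
\]
Then $1\le\lambda_*\le L/c_0$, and the previous implication shows that
\begin{equation}\label{eq:crit}
m(\lambda_*+3\eta,r)>\eps\eta\qquad\text{for all }\eta>0\text{ and }r\le1 .
\end{equation}

We use the following observation twice.
\begin{itemize}
\item[($*$)] Let $\bar u\ge0$ be upper semicontinuous and $\bar v$ continuous on $\overline B_1$, with $\lambda_*\bar u\le\bar v\le L$. If $\max_{\overline B_1}\big((\lambda_*+3\eta)\bar u-\bar v\big)\ge\eps\eta$ for all $\eta>0$, then $\lambda_*\bar u=\bar v>0$ at some point of $\overline B_1$.
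\end{itemize}
Indeed, at a maximum point $x_\eta$ we have $\bar u\ge\eps/3$ and $\bar v-\lambda_*\bar u\le3\eta L$. Any limit point of $x_\eta$ as $\eta\to0$ has the required property.

If $\lambda_*=1$, then \eqref{eq:crit} and ($*$), applied to $u$ and $v$, contradict $u<v$ in $\Omega_u$. Hence $\lambda_*>1$.

\medskip
\noindent\emph{Step 3. Blow-up.}
Choose $s_j\to0$ so that the following three limits exist.
\begin{itemize}
\item $v_j:=v_{0,s_j}\to\bar v$ locally uniformly. The limit is harmonic in $\Omega_{\bar v}$, and it is $1$-Lipschitz by \eqref{eq:grad}.
\item $u_j:=u_{0,s_j}\to\bar u$ in $L^1_{loc}$ and a.e., with $\bar u$ subharmonic (and taken upper semicontinuous). Moreover $\limsup_ju_j(x_j)\le\bar u(x)$ whenever $x_j\to x$, by Hartogs' lemma \cite[Theorem 4.1.9]{H}.
\item $1_{E/s_j}\to1_{\bar E}$ in $L^1_{loc}$, with $|D1_{\bar E}|\le\Delta\bar u$. This uses Proposition \ref{prop:per} and the local boundedness of the measures $\Delta u_j$.
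\end{itemize}
Note that $\bar u=0$ a.e.\ outside $\bar E$, and that $|B_1\setminus\bar E|>0$ by \eqref{eq:thick}.

By the definition of $\lambda_*$ we have $\lambda_*\bar u\le\bar v$. By \eqref{eq:crit} and Hartogs' lemma, ($*$) applies to $\bar u$ and $\bar v$. Since $\bar v-\lambda_*\bar u$ is superharmonic in $\Omega_{\bar v}$, it follows that $\lambda_*\bar u=\bar v$ on some component $G$ of $\Omega_{\bar v}$.

We claim that $\bar u=0$ outside $G$. Fix $\delta>0$ and $0<\rho<R$. For large $j$ we have $u_j\le v_j<\delta$ near $\del G\cap B_R$. So $(u_j-\delta)^+1_G$ and $(u_j-\delta)^+1_{\R^d\setminus G}$ are continuous and subharmonic in $B_R$. They vanish on $Z/s_j$ and are bounded by $LR$. Applying Lemma \ref{lem:acf} and letting $j\to\infty$, we get
\[
\|(\bar u-\delta)^+\|_{L^\infty(B_\rho\cap G)}\,\|(\bar u-\delta)^+\|_{L^\infty(B_\rho\setminus G)}\le C\rho^{2+\beta}R^{-\beta}.
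\]
Let $R\to\infty$, then $\delta\to0$ and $\rho\to\infty$. This shows that $\bar u=\lambda_*^{-1}\bar v\,1_G$ a.e., and hence everywhere, as both sides are subharmonic. In particular $\bar u$ is $\lambda_*^{-1}$-Lipschitz.

\medskip
\noindent\emph{Step 4. Conclusion.}
Both $\bar E$ (which contains $G$ up to a null set) and its complement have positive measure. So the reduced boundary of $\bar E$ contains a point $y$; let $\nu$ be the inner normal there. The blow-ups of $\bar E$ at $y$ converge to $\{z\cdot\nu>0\}$, and $\bar u$ vanishes a.e.\ outside $\bar E$. Hence $\bar u(y)=0$ and
\[
\bar u(y+z)\le\lambda_*^{-1}(z\cdot\nu)^++o(|z|).
\]
On the other hand,
\[
\Delta\bar u(B_s(y))\ge|D1_{\bar E}|(B_s(y))=(1+o(1))\,\omega_{d-1}s^{d-1}.
\]
By Lemma \ref{lem:jensen} these two facts force $\lambda_*\le1$, contradicting Step 2. \qed

\appendix
\section{A contact point of positive upper density}\label{ss:ex}

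We construct $u$ and $v$ as in Theorem \ref{thm:contact}, each harmonic in its positivity set, such that $0\in K$ and $Z_u$ has positive upper density at $0$. We work in $U=B_1\subset\mathbb C$; adding dummy variables gives an example in every dimension.

Write $z=\zeta^2$ with $\zeta=a+ib$ and $b\ge0$. Let $b_0=1$. Choose $b_j\in(0,b_{j-1}/10)$ inductively, so small that $\ell_j:=b_{j-1}-b_j$ satisfies $\pi b_j\cosh(\pi/\ell_j)\le2\ell_j$. Let $G_j=\{b_j<b<b_{j-1}\}$, a region between two confocal parabolas. Define
\[
v=\frac{b_j\ell_j}{\pi}\cosh\frac{\pi a}{\ell_j}\,\sin\frac{\pi(b-b_j)}{\ell_j}\quad\text{in }G_j,\qquad v=0\quad\text{outside }\bigcup_jG_j .
\]
In $G_j\cap U$ we have $|D_zv|\le b_j\cosh(\pi a/\ell_j)/(2|\zeta|)\le1$, as one sees by treating $\pi|a|\le\ell_j$ and $\pi|a|>\ell_j$ separately. So $v$ is $1$-Lipschitz in $U$ and harmonic in $\Omega_v$, and hence it is a supersolution.

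On the disc $\{|\zeta-2ib_j|\le b_j/2\}$ we have $cb_j^2\le v\le Cb_j^2$, with absolute constants. Fix a small $\rho>0$ and let $H_j=\{|\zeta-2ib_j|\le\rho b_j\}$. Let $h_j$ be the bounded harmonic function in $G_j\setminus H_j$ which equals $v/2$ on $\del H_j$ and $0$ on $\del G_j$. Set $u=v/2-h_j$ in $G_j\setminus H_j$, and $u=0$ elsewhere. By the maximum principle $0<u<v$ in $G_j\setminus H_j$, and
\[
h_j\le\frac{Cb_j^2}{\log(1/\rho)}\,\log\frac{|\zeta|}{|\zeta-2ib_j|}.
\]
So if $\rho$ is small, independently of $j$, then $u\ge v/4\ge cb_j^2/4$ on the circle $\{|\zeta-2ib_j|=b_j/2\}$. Comparison with a logarithm in the annulus between this circle and $\del H_j$ gives
\[
|D_zu|\ge\frac{c'}{\rho\log(1/\rho)}\ge1\qquad\text{on }\del H_j .
\]

The zero phase $Z_u$ is the union of the interiors of the sets $H_j$. A test function with non-zero gradient can therefore touch $u$ from above at a free boundary point only on some $\del H_j$. Hence $u$ is a subsolution. Finally $0\in K$, and $H_j$ lies in $\{|z|<9b_j^2\}$ and has area at least $\rho^2b_j^4$. So $Z_u$ has positive upper density at $0$.

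\end{document}
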